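# The lattice of classical modal logics has continuum many automorphisms, and the lattice of normal modal logics is rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soncodi proved that the automorphism group of the lattice $\mathrm{CExt}\,\mathbf E$ of classical modal logics contains $S_4$. We show that it contains the full direct product of all finite symmetric groups, and so has cardinality exactly $2^{\aleph_0}$. We determine which groups act faithfully by automorphisms that preserve the sizes of finite algebras. We also prove Kracht's conjecture that the lattice $\mathrm{NExt}\,\mathbf K$ of normal modal logics has no nontrivial automorphism.

## 1. Introduction

A *classical modal logic* is a set of unimodal formulas that contains the tautologies and is closed under modus ponens, substitution and replacement of equivalents. These logics form the lattice $\mathrm{CExt}\,\mathbf E$. The normal ones form the sublattice $\mathrm{NExt}\,\mathbf K$.

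**Previous results.** Soncodi [9, Theorem 15] embedded $S_4$ in $\mathrm{Aut}(\mathrm{CExt}\,\mathbf E)$, using invertible "uniform replacements" of the modal operator by a formula. He asked whether there are further automorphisms. He also reported a computer search giving 31,104 invertible replacements of a more general form, but did not establish their action on the lattice. To my knowledge, it was not known whether the group is infinite.

Kracht [5] conjectured that $\mathrm{NExt}\,\mathbf K$ is rigid; see also [9, §§1, 6]. In [6] he proved, among other results, that its automorphisms fix all extensions of $\mathbf{K.alt}_1$, $\mathbf{S4.3}$ and $\mathbf{G.3}$.

**New results.** A *Boolean frame* is a Boolean algebra with an arbitrary unary operation. A logic is *tabular* if it is the logic of a finite Boolean frame. Let $\mathrm{Aut}_0$ be the group of automorphisms of $\mathrm{CExt}\,\mathbf E$ that, for each finite $k$, permute the logics of $k$-element Boolean frames. It contains every automorphism induced by an invertible replacement, of any modal degree, since a replacement changes only the unary operation of an algebra. Put
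$$\Pi=\prod_{n\ge3}S_n .$$
Every countable product of finite groups embeds in $\Pi$.

**Theorem A.** *The group $\Pi$ embeds in $\mathrm{Aut}_0$, and $|\mathrm{Aut}(\mathrm{CExt}\,\mathbf E)|=2^{\aleph_0}$. Given any logic $L\ne\mathbf E$, the embedding can be chosen so that its image fixes every extension of $L$.*

**Theorem B.** *Every classical modal logic is a join of logics with the finite model property. An automorphism of $\mathrm{CExt}\,\mathbf E$ that fixes all tabular logics is the identity. A group embeds in $\mathrm{Aut}_0$ if and only if it embeds in $\Pi$. In particular, a countable group embeds in $\mathrm{Aut}_0$ if and only if it is residually finite.*

**Theorem C.** *The only automorphism of $\mathrm{NExt}\,\mathbf K$ is the identity.*

I do not determine whether $\mathrm{Aut}_0$ is all of $\mathrm{Aut}(\mathrm{CExt}\,\mathbf E)$.

Some of the methods adapt familiar ideas. The pattern permutations in §2 are modelled on marker automorphisms in symbolic dynamics [2]. The counting in §4 is in the spirit of Lovász [7]. Tagging points by variable-free formulas, as in §5, goes back to Thomason's simulations [10].

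We use the standard dual isomorphisms between logics and varieties, and work with varieties throughout. In §§2–3 these are varieties of Boolean frames. In §§4–5 they are varieties of normal modal algebras. The variety generated by $A$ is $V(A)$.

## 2. Proof of Theorem A

The idea is to let $S_n$ modify the operation only below a constant $d_n$. The constants will be pairwise disjoint, and in any proper variety all but finitely many will vanish. Infinitely many modifications can then be made at once.

We write $+$ for symmetric difference. For an ultrafilter $w$, we write $x(w)=1$ if $x\in w$, and $x(w)=0$ otherwise.

### 2.1. Constants

The following is the algebraic version of the canonical forms of [9]. For a finite set $X$, let $F_0(X)$ be the free Boolean algebra on $X$. Let $F_{k+1}(X)$ be the free Boolean algebra on $X$ and symbols $[c]$ for $c\in F_k(X)$. These finite algebras form a strictly increasing chain.

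Their union $F(X)$, with $f(c)=[c]$, is the free Boolean frame on $X$: a map from $X$ to a Boolean frame extends uniquely, level by level. For $X=\varnothing$ we write $F_k$ and $F$. Elements of $F$ are *constants*. The value of $c\in F$ in a Boolean frame $(A,f)$ is $c^f$.

**Lemma 2.1.** *In every proper variety $U$ of Boolean frames, some nonzero constant vanishes identically.*

*Proof.* The variety $U$ satisfies $t=0$ for some nonzero $t\in F_k(X)$, with $X$ finite. Take $m\ge k$ large enough to choose distinct $u_x\in F_{m+1}\setminus F_m$ for $x\in X$. Define a homomorphism $h:F(X)\to F$ by $h(x)=[u_x]$.

For $j\le k$, let $H_j$ be the Boolean subalgebra generated by $F_j$ and all $[c]$ with $c\notin F_m$. Independence of the generators gives $H_j\cap F_{m+1}=F_j$.

We show by induction that $h$ maps $F_j(X)$ injectively into $H_j$. This is clear for $j=0$. Suppose it holds for some $j<k$, and let $c\in F_j(X)$. Then $h(c)$ lies in $F_j$ or outside $F_{m+1}$. So $h(c)$ is none of the $u_x$, and $[h(c)]\in H_{j+1}$. Thus $h$ sends the free Boolean generators of $F_{j+1}(X)$ to distinct free Boolean generators lying in $H_{j+1}$. This completes the induction.

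Hence $h(t)$ is a nonzero constant, and it vanishes in $U$. ∎

Define constants
$$a_0=1,\qquad a_{n+1}=a_n\wedge f(a_n),\qquad e_n=a_n\wedge\neg f(a_n)=a_n+a_{n+1}.$$
Then $a_n=\bigwedge_{i<n}[a_i]$. By induction, both $a_{n+1}$ and $e_n$ lie in $F_{n+1}\setminus F_n$. So the $a_n$ are distinct and nonzero, and the $e_n$ are nonzero and pairwise disjoint.

For $n\ge3$ put
$$d_n=\neg f(0)\wedge\neg f(a_n)\wedge\bigwedge_{c\in F_n\setminus\{0,a_n\}}f(c).$$
This is an atom of $F_{n+1}$, and $d_n\le e_n$.

If a nonzero $c\in F_n$ vanishes in a Boolean frame, then so does $d_n$. Indeed, either $c=a_n\ge d_n$, or $d_n\le f(c)\wedge\neg f(0)$.

For $N\ge3$, let $Y_N$ be the variety defined by $d_n=0$ for all $n>N$. It is proper, since $F\notin Y_N$. By Lemma 2.1 and the preceding paragraph,
$$\text{every proper variety is contained in some }Y_N. \tag{2.1}$$

### 2.2. An action of $S_n$ on operations

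Let $B_n\subseteq F_n$ be the group generated under $+$ by $e_0,\dots,e_{n-1}$. It has order $2^n$, and its elements are disjoint from $d_n$.

A *pattern* is a function $P:B_n\to\{0,1\}$. The group $B_n$ acts on patterns by $(bP)(b')=P(b+b')$. Since $2n+1\le2^n$, we can choose patterns $P_1,\dots,P_n$ such that $P_i$ has exactly $2i+1$ zeros.

These patterns lie in different orbits. Their stabilizers are trivial, because a zero set is a union of cosets of the stabilizer and has odd size. So $S_n$ acts on patterns by
$$\sigma(bP_i)=bP_{\sigma(i)},$$
with all other patterns fixed. This action commutes with that of $B_n$, and it fixes every pattern with at most one zero.

Given a Boolean frame $(A,f)$, an element $x$ and an ultrafilter $w$, define the pattern
$$P^f_{x,w}(b)=f(x+b^f)(w)\qquad(b\in B_n).$$
For $\sigma\in S_n$ define a new operation $\sigma f$ on $A$ by
$$(\sigma f)(x)(w)=\begin{cases}(\sigma P^f_{x,w})(0)&\text{if }d_n^f(w)=1\text{ and }x(w)=0,\\ f(x)(w)&\text{otherwise.}\end{cases}$$
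Thus $(\sigma f)(x)$ is a fixed Boolean combination of $x$, $d_n^f$ and the elements $f(x+b^f)$. In particular, it is given by a term.

**Lemma 2.2.** *This defines an action of $S_n$ on the unary operations on $A$. The action preserves the values of all $a_k$, $e_k$ and $d_k$. Moreover,*
$$P^{\sigma f}_{x,w}=\sigma P^f_{x,w}\quad\text{whenever }d_n^f(w)=1\text{ and }x(w)=0. \tag{2.2}$$

*Proof.* We have $x\wedge(\sigma f)(x)=x\wedge f(x)$. So the values of all $a_k$, all $e_k$, and all elements of every $B_k$ are preserved.

Suppose $d_n^f(w)=1$ and $x(w)=0$. For $b\in B_n$ we have $(x+b^f)(w)=0$ and $P^f_{x+b^f,w}=bP^f_{x,w}$. Therefore
$$(\sigma f)(x+b^f)(w)=(\sigma(bP^f_{x,w}))(0)=(\sigma P^f_{x,w})(b),$$
which proves (2.2).

Suppose in addition that $x=c^f$ with $c\in F_n$. The constants $c+b$, for $b\in B_n$, lie in $F_n$. At most one of them is $0$, and none is $a_n$, since $a_n^f(w)=1$. By the definition of $d_n$, the pattern $P^f_{x,w}$ has at most one zero, so $\sigma$ fixes it. It follows that $(\sigma f)(c^f)=f(c^f)$ for every $c\in F_n$. Induction on levels now gives
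$$c^{\sigma f}=c^f\qquad(c\in F_{n+1}). \tag{2.3}$$
In particular $d_k$ is preserved for $k\le n$. Together with (2.2), this gives $\tau(\sigma f)=(\tau\sigma)f$. The identity acts trivially, so we have an action.

It remains to treat $d_k$ for $k>n$. Let $\sigma^*c$ be the value of the constant $c$ in $(F,\sigma f)$. Since $\sigma f$ is given by a term, $c^{\sigma f}=(\sigma^*c)^f$ in every Boolean frame. Hence $\sigma^*$ is a Boolean automorphism of $F$, with inverse $(\sigma^{-1})^*$. By (2.3) it is the identity on $F_{n+1}$.

Suppose $k\ge n+1$ and $\sigma^*F_k\subseteq F_k$. For $c\in F_k$, the element $\sigma^*[c]=(\sigma f)(\sigma^*c)$ is a Boolean combination of $\sigma^*c$, $d_n$ and the $[\sigma^*c+b]$. So it lies in $F_{k+1}$. By induction, $\sigma^*$ permutes each finite algebra $F_k$. It fixes $0$ and $a_k$, so it also permutes $F_k\setminus\{0,a_k\}$.

Now let $k>n$ and work in any Boolean frame. Both $d_k^f$ and $d_k^{\sigma f}$ lie below $e_k^f$, which is disjoint from $d_n^f$. At ultrafilters containing $e_k^f$, the operations $f$ and $\sigma f$ agree. At such an ultrafilter, passing from $f$ to $\sigma f$ therefore only permutes the values of the conjuncts $f(c)$ of $d_k$. Hence $d_k^{\sigma f}=d_k^f$. ∎

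### 2.3. The action on the lattice

Let $\sigma\in S_m$ and $\tau\in S_n$ with $m\ne n$. By Lemma 2.2, both $\sigma(\tau f)$ and $\tau(\sigma f)$ agree with $\sigma f$ below $d_m^f$, with $\tau f$ below $d_n^f$, and with $f$ elsewhere. So the actions commute.

They all preserve $Y_N$, and $S_n$ acts trivially on $Y_N$ for $n>N$. Consequently $\gamma=(\gamma_n)\in\Pi$ acts on $Y_N$ by
$$(A,f)\mapsto(A,\gamma_3\cdots\gamma_Nf),$$
and these actions of $\Pi$ are compatible as $N$ grows.

On $Y_N$, both $\gamma$ and $\gamma^{-1}$ are given by terms. So they preserve homomorphisms, subalgebras and products, and they permute the subvarieties of $Y_N$, preserving inclusion. By (2.1), $\Pi$ acts on the poset of all proper varieties. Fixing the variety of all Boolean frames extends this to an action on the whole lattice. Since $\gamma V(A,f)=V(A,\gamma f)$, we obtain a homomorphism $\Pi\to\mathrm{Aut}_0$.

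To prove injectivity, suppose $\gamma_n(i)=j\ne i$. Put $z=e_{n+1}$, so that $z+B_n\subseteq F_{n+2}\setminus F_{n+1}$. On $A=F_{n+2}$ define
$$f(c)=[c]\quad(c\in F_{n+1}),\qquad f(z+b)=P_i(b)\quad(b\in B_n),$$
and let $f$ be $0$ elsewhere. Every constant in $F_{n+2}$ evaluates to itself. The variety $V(A,f)$ is proper, since $A$ is finite and $F$ is infinite.

Consider the constant
$$q=d_n\wedge\bigwedge_{b\in B_n}\bigl(f(z+b)\leftrightarrow P_j(b)\bigr).$$
We have $q^f=0$. Since $z\wedge d_n=0$, Lemma 2.2 gives $q^{\gamma f}=d_n\ne0$. So $\gamma$ moves $V(A,f)$.

If $L\neq\mathbf E$, its variety lies in some $Y_N$. Then $\prod_{n>N}S_n$ fixes all extensions of $L$, and this group contains a copy of $\Pi$.

Finally, an automorphism of $\mathrm{CExt}\,\mathbf E$ permutes the compact elements and is determined by its action on them. These are the countably many finitely axiomatizable logics. So there are at most $2^{\aleph_0}=|\Pi|$ automorphisms. This proves Theorem A. ∎

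## 3. Proof of Theorem B

**Lemma 3.1.** *Let $U$ be a variety of Boolean frames and let $B\notin U$. There is a variety $U'\supseteq U$, generated by finite algebras, with $B\notin U'$.*

*Proof.* Choose a term $t$ vanishing in $U$, a tuple $\bar b$ in $B$, and an ultrafilter $w$ with $t(\bar b)(w)=1$. Let $f(s_1),\dots,f(s_m)$ be the subterms of $t$ that begin with $f$. For $p\ge2$ put
$$\mu_p(x)=\bigvee_{r=1}^p\Bigl(f^r(x)\wedge f^{r+p}(x)\wedge\bigwedge_{1\le j<r+p,\ j\ne r}\neg f^j(x)\Bigr).$$
Wherever $\mu_p(x)$ holds, the first two $j\ge1$ for which $f^j(x)$ holds differ by $p$. So the $\mu_p(x)$ are pairwise disjoint. We can therefore fix $p$ with $\mu_p(s_i(\bar b))(w)=0$ for all $i$. Put
$$t'=t\wedge\bigwedge_i\neg\mu_p(s_i),$$
and let $U'$ be generated by the finite Boolean frames satisfying $t'=0$. Then $B\notin U'$.

To prove $U\subseteq U'$, suppose an identity fails in $(A,f)\in U$ under some assignment. We show that it fails in $U'$. Let $D$ be the finite set of values of its subterms, and let $A_0$ be the Boolean subalgebra generated by $D\cup f(D)$.

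Embed $A_0$ diagonally in $C=A_0^{\mathbb Z/p}$. Let $u_i\in C\setminus A_0$ be $1$ in coordinate $i$ and $0$ elsewhere. Define
$$g(x)=f(x)\ \ (x\in D),\qquad g(u_i)=u_{i+1},\qquad g(x)=u_0\ \text{ otherwise}.$$
The identity still fails in the finite algebra $(C,g)$. It remains to check that $t'(\bar c)=0$ for every tuple $\bar c$ in $C$.

If $x\notin D$, then $g(x),g^2(x),\dots$ runs cyclically through the $u_i$, so $\mu_p(x)=1$. Hence $t'(\bar c)=0$ if some $s_i(\bar c)\notin D$.

Otherwise all $s_i(\bar c)$ lie in $D$. Each coordinate projection $\pi:C\to A_0$ is a Boolean homomorphism fixing $D\cup f(D)$. Induction on the subterms $s$ of $t$ gives $\pi(s^C(\bar c))=s^A(\pi\bar c)$. Since $t$ vanishes in $A$, we get $t^C(\bar c)=0$. ∎

By the lemma, every variety is an intersection of varieties generated by finite algebras. Dually, every logic is a join of logics with the finite model property. Automorphisms preserve arbitrary meets and joins, so an automorphism fixing all tabular logics is the identity.

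Let $\mathcal T_k$ be the finite set of logics of $k$-element Boolean frames. We have shown that $\mathrm{Aut}_0\to\prod_k\mathrm{Sym}(\mathcal T_k)$ is injective. So $\mathrm{Aut}_0$ embeds in $\Pi$, and Theorem A gives the reverse embedding. The countable groups that embed in $\Pi$ are exactly the countable residually finite groups. This proves Theorem B. ∎

## 4. Automorphisms of $\mathrm{NExt}\,\mathbf K$ fix the finite cycle-free frames

From now on, $\alpha$ is an automorphism of the lattice of varieties of normal modal algebras. For a general frame $G$, let $V(G)$ be the variety generated by its algebra of admissible sets. Let $\mathrm{Mod}(\varphi)$ be the variety defined by $\varphi$.

We write $x\to y$, and say that $x$ *sees* $y$, for accessibility. The *depth* of a point is the supremum of the lengths of paths starting there. The depth of a rooted frame is that of its root. Depth is preserved by p-morphisms.

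Let $\mathcal C$ be the set of isomorphism types of finite rooted frames without cycles or loops. Write $H\le G$ if $H$ is a p-morphic image of a point-generated subframe of $G$. We use the following known facts; see [3].

- **(F1)** For finite rooted frames, $V(H)\subseteq V(G)$ iff $H\le G$. This follows from Jónsson's lemma [4].
- **(F2)** The completely join-prime varieties are exactly the $V(G)$ with $G\in\mathcal C$. This is Blok's splitting theorem [1].
- **(F3)** The atoms are $V(\bullet)$ and $V(\circ)$, given by the irreflexive and the reflexive point (Makinson [8]).
- **(F4)** Each $\mathrm{Mod}(\Box^D\bot)$ is locally finite. Hence its subvarieties are generated by members of $\mathcal C$.
- **(F5)** If $\psi$ and $\theta$ share no variables, then $\mathrm{Mod}(\psi)\vee\mathrm{Mod}(\theta)$ is axiomatized by the formulas $\Box^j\psi\vee\Box^k\theta$ for $j,k\ge0$.

By (F1) and (F2), $\alpha$ induces an automorphism of $(\mathcal C,\le)$, also written $\alpha$. It fixes the least element $\bullet$. By (F3), $\alpha$ then fixes $V(\circ)$.

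### 4.1. Depth and size

*Twins* are distinct points with the same successors. A non-injective p-morphism between finite cycle-free frames identifies a pair of twins. To see this, take an identified pair of least depth. Their successor sets have the same image, and the map is injective at smaller depths, so these sets are equal.

Merging two twins is itself a p-morphism. So every surjective p-morphism between such frames is, up to isomorphism, a composite of mergers of twins.

Call $G\in\mathcal C$ *reduced* if it has no twins. Assign to each point the hereditarily finite set $\tau(x)=\{\tau(y):x\to y\}$. These sets, with the relation $\ni$, form a reduced p-morphic image $\tau G$ of $G$.

Since p-morphisms preserve $\tau$, the frame $\tau G$ is the greatest reduced frame below $G$. The frames below a reduced frame are its point-generated subframes. They are reduced and pairwise non-isomorphic.

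**Lemma 4.1.** *On $\mathcal C$, the map $\alpha$ preserves depth and cardinality.*

*Proof.* Let $\mathcal D(G)$ consist of those $H\in\mathcal C$ such that every frame below $H$ is comparable with $G$. We claim that
$$G\text{ is reduced}\iff V(\circ)\subseteq\bigvee_{H\in\mathcal D(G)}V(H).$$

If $G$ is reduced, prefixing a path of any length to its root gives a member of $\mathcal D(G)$. A formula refuted at $\circ$ is refuted, under a constant valuation, at the start of a sufficiently long such path.

If $G$ is not reduced and $H\in\mathcal D(G)$, then $G\not\le\tau H$, so $\tau H\le G$. Thus all members of $\mathcal D(G)$ validate $\Box^{d+1}\bot$, where $d$ is the depth of $G$. This formula fails at $\circ$, and the claim follows.

So $\alpha$ preserves reducedness and commutes with $\tau$. The depth of $G$ is the height of $\tau G$ in $\mathcal C$, and $|\tau G|$ is the number of frames $\le\tau G$. All frames in the interval $[\tau G,G]$ have the same depth, so they are p-morphic images of $G$. By the factorization into mergers, the longest chain in this interval has length $|G|-|\tau G|$. ∎

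### 4.2. Counting maps

An *$n$-tower* over $G$ is obtained by adding points $r_1,\dots,r_n$ in succession. The point $r_i$ sees $r_{i-1}$ and an arbitrary set of other earlier points, where $r_0$ is the root of $G$.

A frame $T\in\mathcal C$ is an $n$-tower over $G$ if and only if
$$G\le T,\qquad |T|=|G|+n,\qquad \operatorname{depth}T=\operatorname{depth}G+n.$$
For sufficiency, take a point-generated subframe of $T$ that maps onto $G$. Outside it there is at least one point at each of the $n$ greater depths. The size condition forces the subframe to be isomorphic to $G$, and these $n$ points to be all the others.

Hence $\alpha$ maps the $n$-towers over $G$ bijectively onto those over $\alpha G$.

For $L,G\in\mathcal C$ of equal depth, let $\hom(L,G)$ be the number of p-morphisms $L\to G$. All of them preserve the root and are surjective.

**Lemma 4.2.** *The map $\alpha$ preserves the numbers $|\mathrm{Aut}\,G|$ and $\hom(L,G)$.*

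*Proof.* The number $t_n$ of ways to choose the successor sets of $r_1,\dots,r_n$ depends only on $|G|$ and $n$. An isomorphism between towers fixes each $r_i$, by depth. So the isomorphism types of towers are the orbits of $\mathrm{Aut}\,G$ on these choices.

An automorphism sending $x$ to $y\ne x$ fixes a choice only if each $r_i$ sees both or neither of $x,y$. It therefore fixes at most $2^{-n}t_n$ choices. By Burnside's lemma, the number of isomorphism types divided by $t_n$ tends to $1/|\mathrm{Aut}\,G|$. This proves the first assertion.

Let $b(L,G)=\hom(L,G)/|\mathrm{Aut}\,G|$ be the number of kernels of p-morphisms $L\to G$. Let $T$ be an $n$-tower over $L$.

An $n$-tower over $G$ that lies below $T$ is a p-morphic image of $T$. The p-morphism fixes the $r_i$ and maps $L$ onto $G$, and its kernel on $L$ determines the image. So there are at most $b(L,G)$ such towers. Conversely, every p-morphism $L\to G$ extends to one from $T$ onto a tower over $G$.

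Choose $T$ so that each $x\in L$ is the only point of $L$ seen by some $r_i$. Then the isomorphism type of the image determines the kernel on $L$, and the bound is attained. Thus $b(L,G)$ is the maximum, over $n$ and $T$, of the number of $n$-towers over $G$ below $T$. This quantity is preserved by $\alpha$. ∎

**Lemma 4.3.** *The frames $G$ and $\alpha G$ have the same multiset of in-degrees.*

*Proof.* Let $k(x)$ be the in-degree of $x$, and let $G^-$ be the set of non-root points. Put $w(G)=\sum_{x\in G^-}3^{k(x)}$.

Consider triples $(L,\pi,(x_1,x_2))$, where $L\in\mathcal C$ has the depth of $G$ and one more point, $\pi:L\to G$ is a p-morphism, and $(x_1,x_2)$ is an ordering of the twins merged by $\pi$.

Up to isomorphism over $G$, such a triple is obtained by *splitting* a point $x\in G^-$. Both copies keep the successors of $x$, and each predecessor of $x$ sees a nonempty subset of $\{x_1,x_2\}$. The result is rooted exactly when both copies have a predecessor. So there are $3^{k(x)}-2$ choices for each $x$.

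For fixed $L$, the group $\mathrm{Aut}\,L$ acts freely on the pairs $(\pi,(x_1,x_2))$. Counting the triples in two ways gives
$$w(G)-2(|G|-1)=\sum_L\frac{2\hom(L,G)}{|\mathrm{Aut}\,L|}.$$
By Lemmas 4.1 and 4.2, $\alpha$ preserves $w$.

For $S\subseteq G^-$, let $T_S$ be the 1-tower whose new root sees $S$ and the old root. Then
$$w(T_S)=w(G)+3+2\sum_{x\in S}3^{k(x)}.$$
Each isomorphism type $T$ of 1-tower arises from $|\mathrm{Aut}\,G|/|\mathrm{Aut}\,T|$ sets $S$. Hence
$$\prod_{x\in G^-}\bigl(1+Z^{3^{k(x)}}\bigr)=\sum_T\frac{|\mathrm{Aut}\,G|}{|\mathrm{Aut}\,T|}\,Z^{(w(T)-w(G)-3)/2}.$$
The right side is preserved by $\alpha$. The left side determines the in-degrees: read off the least positive exponent $e$, divide by $1+Z^e$, and repeat. ∎

### 4.3. Reconstruction

**Proposition 4.4.** *We have $\alpha G=G$ for all $G\in\mathcal C$.*

*Proof.* Choose a tower $T$ over $G$ in which the in-degrees $k_x$ of the points $x\in G$ are distinct positive multiples of $4$, and the new points have in-degree at most $1$. By Lemma 4.3, $\alpha T$ has a unique point $x'$ of in-degree $k_x$ for each $x\in G$. Its other points have in-degree at most $1$.

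Fix $x\in G$. Form $L$ from $T$ by splitting $x$ into twins of in-degrees $1$ and $k_x-1$. Apart from $0$ and $1$, the in-degrees in $L$ are:

- $k_x-1$;
- $k_y+1$ for each $y\in G$ with $x\to y$;
- $k_y$ for each remaining $y\in G\setminus\{x\}$.

The frame $\alpha L$ has the same in-degrees. By Lemma 4.1, it arises from $\alpha T$ by splitting some point $v$. This raises the in-degree of each successor of $v$ by one. It leaves the in-degrees of the remaining points other than $v$ unchanged.

Neither $k_x$ nor $k_x+1$ occurs in the list, so $v=x'$. The number $2$ does not occur, so every successor of $x'$ has the form $y'$. For $y\ne x$, exactly one entry lies in $\{k_y,k_y+1\}$, and it must be the in-degree of $y'$ in $\alpha L$. Hence $x'\to y'$ iff $x\to y$.

As $x$ was arbitrary, $x\mapsto x'$ embeds $G$ as a generated subframe of $\alpha T$. So $\alpha^{-1}G\le T$. The frame $\alpha^{-1}G$ has the depth of $G$, and the only point of $T$ of that depth is the root of $G$. Thus $\alpha^{-1}G$ is a p-morphic image of $G$. It has the same size, so it equals $G$. ∎

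With (F4), this gives:
$$\alpha\text{ fixes every subvariety of every }\mathrm{Mod}(\Box^D\bot),\text{ and every join of such varieties.} \tag{4.1}$$

## 5. Proof of Theorem C

Fix a formula $\varphi$ and put $W=\mathrm{Mod}(\varphi)$. It suffices to prove
$$\alpha W\subseteq W.$$
Indeed, applying this also to $\alpha^{-1}$ gives $\alpha W=W$, and every variety is an intersection of varieties of this form.

We attach auxiliary points to a frame for $W$ and approximate the result in two ways by frames of bounded depth. By (4.1), formulas valid in either family of approximations remain valid after applying $\alpha$. Together they will force $\varphi$.

### 5.1. The frames

We may assume that $W$ is neither the least nor the greatest variety. Then $\varphi$ is refuted at the root of a finite irreflexive tree. Add a new root that sees the old root and a new dead end. Call the result $M\in\mathcal C$, and let $d\ge1$ be its depth.

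Let $n\ge1$ bound the modal degree of $\varphi$. Put
$$D=d+n+2,\qquad \ell=\Box^D\bot,\qquad \delta_j=\Diamond^j\top\wedge\Box^{j+1}\bot.$$
The formula $\delta_j$ defines the points of depth $j$. Call a point *low* if it satisfies $\ell$, and *high* otherwise. Successors of low points are low.

Let $\varphi'$ be a copy of $\varphi$ in fresh variables, let $q$ be another fresh variable, and put
$$\chi=\delta_d\wedge\Diamond q\wedge\Diamond\neg q\wedge\Diamond\neg\varphi'.$$
This formula is satisfiable at the root of $M$. It is not satisfiable at any other point of $M$, at a point with at most one successor, or in a frame validating $\varphi$. It implies $\ell$.

Choose a general frame $X$ with $V(X)=W$. Its sets $X_h$ and $X_\ell$ of high and low points are admissible. By (4.1), we may assume $X_h\ne\varnothing$.

Fix $\varepsilon\in\{0,1\}$. To form a frame $G$, start with the disjoint union of $X$, $M$ and a path $c_{D-1}\to\dots\to c_0$. Add *auxiliary points* $\rho$, $u_x$ and $v_{x,i}$, for $x\in X_h$ and $0\le i\le n$, with arrows
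$$\rho\to\operatorname{root}(M),\qquad \rho\to u_x,\qquad u_x\to v_{x,i},\qquad v_{x,i}\to c_{i+1},\qquad v_{x,i}\to x.$$
If $\varepsilon=1$, let every auxiliary point also see $c_0$. All auxiliary points are high. They all satisfy $g_\varepsilon$, where
$$g_1=\Diamond\Box\bot,\qquad g_0=\neg g_1.$$

For $N>n$, define two further frames $G_N$ and $G_N'$. In both, replace $X_h$ by the layers $X_h\times\{j\}$ for $0\le j\le N$. The arrows leaving these layers are:

- $(x,j)\to(y,j+1)$ if $x\to y\in X_h$ and $j<N$;
- $(x,j)\to y$ if $x\to y\in X_\ell$;
- $(x,N)\to c_{D-1}$.

The arrow $v_{x,i}\to x$ is replaced by
$$v_{x,i}\to(x,i)\ \text{ in }G_N,\qquad v_{x,i}\to(x,0)\ \text{ in }G'_N.$$

Each of $G$, $G_N$ and $G_N'$ consists of $X_\ell$, finitely many copies of $X_h$, and finitely many other points. The copies include $\{u_x\}_x$ and each $\{v_{x,i}\}_x$. Declare a set admissible if its traces on $X_\ell$ and on each copy are admissible in $X$. These sets are closed under the Boolean operations. They are closed under $\Diamond$ as well, since the arrows between two such pieces, if any, are given by the identity or by the relation of $X$, and each remaining point is seen by all or none of a piece.

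The frames $G_N$ and $G'_N$ have bounded depth. Every $(x,j)$ is high: a path of length $D$ from $x$ either lifts completely, or lifts as far as the last layer, where it can continue through $c_{D-1}$. So the auxiliary points remain high, and they still satisfy $g_\varepsilon$.

Consider the projection from $G_N$ or $G'_N$ to $G$ that sends $(x,j)$ to $x$ and fixes all other points. It pulls admissible sets back to admissible sets, and it satisfies the p-morphism conditions at every point outside the last layer. Every point of $G$ has a preimage from which the last layer cannot be reached in fewer than $N-n$ steps. Hence any formula refuted in $G$ is refuted in $G_N$ and in $G'_N$ for large $N$.

Let $H$ be the subframe of $G$ generated by $\rho$, and put $U=\alpha V(H)$. We have shown that $V(H)$ lies in both $\bigvee_NV(G_N)$ and $\bigvee_NV(G'_N)$. These joins are fixed by (4.1), so
$$U\subseteq\bigvee_NV(G_N)\quad\text{and}\quad U\subseteq\bigvee_NV(G'_N). \tag{5.1}$$

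### 5.2. Formulas valid in $U$

Write
$$\sigma=\Diamond\chi,\qquad \blacksquare\psi=\Box(\neg\ell\to\psi),\qquad [i]\psi=\blacksquare(\Diamond\delta_{i+1}\to\blacksquare\psi)\quad(0\le i\le n).$$
In $G_N$ and $G_N'$, the formula $\chi$ can hold only at the root of $M$. So $\sigma$ can hold only at $\rho$. The high successors of $\rho$ are the $u_x$. At $u_x$, the formula $[i]\psi$ says that $\psi$ holds at the unique high successor of $v_{x,i}$.

Let $p_1,\dots,p_m$ be the variables of $\varphi$, and let $p$ be fresh. The following formulas are valid in every $G_N$:

1. $\Box\Box\neg\chi$;
2. $\sigma\to(g_\varepsilon\wedge\blacksquare g_\varepsilon\wedge\blacksquare^2g_\varepsilon)$;
3. $\bigl(\sigma\wedge\blacksquare\bigwedge_{i\le n,\,j\le m}([i]p_j\leftrightarrow[0]p_j)\bigr)\to\blacksquare[0]\varphi$;
4. $(\sigma\wedge\blacksquare[1]p)\to\blacksquare[0]\blacksquare p$.

Formula 1 holds because the only predecessor of the root of $M$ is $\rho$, which has no predecessor. Formula 2 says that the auxiliary points satisfy $g_\varepsilon$.

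The premise of formula 3 says that the valuations of $p_1,\dots,p_m$ on layers $0,\dots,n$ agree. Together with the valuation on $X_\ell$, they define an admissible valuation on $X$. Since $\varphi$ has degree at most $n$, its truth value at $(x,0)$ equals its truth value at $x$ under this valuation. As $X$ validates $\varphi$, the conclusion follows.

Formula 4 holds because the high successors of points in layer $0$ lie in layer $1$.

In $G'_N$, every $v_{x,i}$ has $(x,0)$ as its unique high successor. So for all $i\le n$ the following are valid in every $G_N'$:

5. $\sigma\to\blacksquare([i]p\leftrightarrow[0]p)$;
6. $\sigma\to(\blacksquare[i]p\leftrightarrow\blacksquare^3p)$.

By (5.1), $U$ validates all six. Formulas 3, 5 and 6 give $\sigma\to\blacksquare^3\varphi$. Formulas 4 and 6 give $(\sigma\wedge\blacksquare^3p)\to\blacksquare^4p$. By substitution and induction, $U$ validates $\sigma\to\blacksquare^k\varphi$ for all $k\ge3$.

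Put $\theta=\ell\vee g_\varepsilon\vee\varphi$. Using formula 2 as well, $U$ validates $\sigma\to\blacksquare^k\theta$ for all $k\ge0$. We have $\ell\to\Box^k\theta\in\mathbf K$ for all $k$, so induction gives $\blacksquare^k\theta\to\Box^k\theta\in\mathbf K$. Hence $U$ validates $\sigma\to\Box^k\theta$.

It follows that $U$ validates
$$\Box^j\neg\chi\vee\Box^k\theta\qquad(j,k\ge0).$$
For $j=0$ this holds because $\chi$ implies $\ell$. For $j=1$ it was just proved. For $j\ge2$ it follows from formula 1 by necessitation. By (F5),
$$U\subseteq\mathrm{Mod}(\neg\chi)\vee\mathrm{Mod}(\theta). \tag{5.2}$$

### 5.3. Conclusion

Since $H$ is rooted, $V(H)$ is join-prime. Indeed, suppose $H$ refutes $\psi_1\in L_1$ and $\psi_2\in L_2$, where $L_1,L_2$ are normal logics. Rename variables so that the two formulas share none. Then $H$ refutes some $\Box^j\psi_1\vee\Box^k\psi_2\in L_1\cap L_2$ at its root.

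Therefore $U=\alpha V(H)$ is join-prime. Since $M$ is a generated subframe of $H$, Proposition 4.4 gives $V(M)=\alpha V(M)\subseteq U$. So $U\not\subseteq\mathrm{Mod}(\neg\chi)$, and (5.2) yields $U\subseteq\mathrm{Mod}(\theta)$.

The frame $X$ is the union of its generated subframes $X\cap H$ and $X_\ell$. Hence $W\subseteq V(H)\vee\mathrm{Mod}(\ell)$. Applying $\alpha$ and (4.1), we obtain
$$\alpha W\subseteq U\vee\mathrm{Mod}(\ell)\subseteq\mathrm{Mod}(\ell\vee g_\varepsilon\vee\varphi).$$
This holds for both values of $\varepsilon$, and $g_0=\neg g_1$. So $\alpha W$ validates $\ell\vee\varphi$.

By (4.1) we also have
$$\alpha W\cap\mathrm{Mod}(\ell)=\alpha\bigl(W\cap\mathrm{Mod}(\ell)\bigr)=W\cap\mathrm{Mod}(\ell).$$
Take a general frame generating $\alpha W$. Since it validates $\ell\vee\varphi$, the formula $\varphi$ is valid at its high points. Its low points form a generated subframe, which validates $\varphi$ by the last display. Hence $\alpha W\subseteq W$, and Theorem C is proved. ∎
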